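\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Han}{\mathbb{H}^n(b)}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Volume growth and number of ends]{Volume growth and number of ends of a complete submanifold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gimeno and Palmer bounded the extrinsic volume growth of a submanifold of a radially symmetric space by its number of ends, under a decay condition on the second fundamental form. We give a short proof of their main theorems. The central estimate, on the curvature of the extrinsic spheres, is obtained from the Pythagorean theorem, without computing the second fundamental form of these spheres and without any reference to the angle between the submanifold and the radial direction. The simpler argument also proves more: in the Hyperbolic space of curvature $-1$, the decay $o(e^{-2r})$ can be relaxed to $o(e^{-r})$.
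\end{abstract}

\maketitle

\section{Introduction}

If a submanifold becomes totally geodesic fast enough at infinity, one expects each of its ends to carry no more volume than a totally geodesic subspace. For a complete minimal immersion $\varphi:P^m\to\R^n$ with $m>2$ and finite total curvature, Anderson \cite{A} proved that the density at infinity is the number of ends $\E(P)$, and deduced that $P$ is a plane when $\E(P)=1$. Chen \cite{Chen} obtained the same equality from a decay condition on the second fundamental form $B^P$. Kasue and Sugahara \cite{KS} proved Bernstein-type theorems under such conditions in $\R^n$ and in the Hyperbolic space $\Han$ of curvature $b<0$. A weaker decay already gives properness and finite topology, by the work of Bessa, Jorge and Montenegro \cite{BJM} and of Bessa and Costa \cite{BC}.

Gimeno and Palmer \cite{GP} extended the topological results to ambient manifolds with a pole, and the upper bound on the volume growth to radially symmetric spaces. The heart of their proof is a lower bound for the sectional curvatures of the level sets of the extrinsic distance $r$. They write the second fundamental form of a level set as $\Hess^Pr/\Vert\nabla^Pr\Vert$, expand it in the Gauss equation, and estimate the resulting terms. The error is linear in $\Vert B^P\Vert$, which in $\Han$ leads to the hypothesis $\Vert B^P\Vert=o(e^{-2\sqrt{-b}\,r})$. Bessa, Gimeno and Palmer \cite{BGP} later refined this computation in space forms, using in addition an integral estimate from \cite{KS} for the angle between $P$ and the radial direction. In $\Han$ they assume $\Vert B^P\Vert=O(e^{-2\sqrt{-b}\,\rho})$, where $\rho$ is the intrinsic distance.

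This raises two questions:
\begin{enumerate}
\item Can one dispense with both the computation and the angle estimate?
\item Which decay does the inequality really need?
\end{enumerate}

We answer the first affirmatively, and the second for the area growth of general submanifolds (Corollary \ref{forms} and Remark \ref{sharp}). For minimal submanifolds of space forms, our results read as follows. Here $D_t=\{r<t\}\subset P$, the distance $r$ is measured from a point of $\varphi(P)$, and $B^{b,m}_t$ is a ball of radius $t$ in the $m$-dimensional space form of curvature $b$.

\begin{theorem}\label{hyp}
Let $\varphi:P^m\to\Han$, $m>2$, be a complete, proper and minimal immersion such that $e^{\sqrt{-b}\,r}\Vert B^P\Vert\to0$ at infinity. Then:
\begin{enumerate}
\item $\E(P)$ is finite and $\displaystyle\sup_{t>0}\frac{\Vol(D_t)}{\Vol(B_t^{b,m})}\le\E(P)$.
\item If $\E(P)=1$, then $P$ is totally geodesic.
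\end{enumerate}
\end{theorem}

\begin{theorem}\label{euc}
Both conclusions hold, with $b=0$, for a complete, proper and minimal immersion $\varphi:P^m\to\R^n$, $m>2$, such that $r\Vert B^P\Vert\to0$ at infinity.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{GP}, the first with half the exponent. The rigidity assertions go back to \cite[Theorem A]{KS}, and we claim no novelty for them.

The idea of the proof is the following. A geodesic of $\partial D_t$ lies on an ambient sphere, so its curvature is at least the principal curvature $\eta$ of that sphere. The part of its curvature vector normal to $P$ has length at most $\Vert B^P\Vert$. By the classical relation $\kappa^2=\kappa_g^2+\kappa_n^2$, its curvature inside $P$ therefore satisfies
\[
\kappa_g^2\ \ge\ \eta^2-\Vert B^P\Vert^2 .
\]
In the Gauss equation the term $\eta^2$ cancels exactly against the ambient curvature. What remains is the intrinsic curvature of the sphere, up to an error quadratic in $\Vert B^P\Vert$.

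This argument (Proposition \ref{key}) is our contribution. The steps around it are known, and we prove them in the short form in which they are needed. The convexity argument in Section \ref{s5} comes from \cite{BJM,BC,GP}. Applying Bishop's inequality to each end is the strategy of \cite{GP}, where ideas of \cite{Chen} are acknowledged. Section \ref{s7} is the monotonicity argument of Anderson \cite{A2}, Palmer \cite{Pa} and Markvorsen and Palmer \cite{MP}. No result of these papers is assumed: we use only textbook facts.

\subsection{Outline}
Section \ref{s2} fixes the notation and recalls the two comparison theorems we use. The main results are stated in Section \ref{s3}, and the theorems of \cite{GP} appear as their corollaries in Section \ref{s4}. Sections \ref{s5}, \ref{s6} and \ref{s7} prove the main results, and Section \ref{s8} deduces the remaining statements.

\section{Preliminaries}\label{s2}

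\subsection{The extrinsic distance}
Throughout, $\varphi:P^m\to N^n$ is an isometric immersion of a complete, connected, non-compact manifold into a complete manifold with a pole $o$, that is, a point at which $\exp_o$ is a diffeomorphism. We write $r$ both for the distance to $o$ and for its composition with $\varphi$. The \emph{extrinsic balls} are the sets $D_t=\{x\in P:r(x)<t\}$. About the norm of $B^P$ we use only that $\Vert B^P(X,Y)\Vert\le\Vert B^P\Vert$ for unit vectors $X,Y$, so it may be the operator norm or the Hilbert--Schmidt norm. For a function $f$ on $N$ and $X\in TP$,
\begin{equation}\label{chain}
\Hess^P f(X,X)=\Hess^N f(X,X)+\langle\nabla^Nf,B^P(X,X)\rangle .
\end{equation}

\subsection{Model spaces}
Let $w$ be smooth on $[0,\infty)$, with $w(0)=0$, $w'(0)=1$ and $w>0$ on $(0,\infty)$. The \emph{model space} $M^n_w$ is $\R^n$ with the metric $dr^2+w(r)^2g_{\mathbb S^{n-1}}$, assumed smooth at the origin $o$. Put $\eta_w=w'/w$. In $M^n_w$ we have
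\begin{equation}\label{model}
\Hess r=\eta_w(r)\,(g-dr\otimes dr),\qquad K(\sigma)=\frac1{w(r)^2}-\eta_w(r)^2
\end{equation}
for every plane $\sigma$ orthogonal to the radial field $\partial_r$ (see \cite[Chapter 7]{ON}).

Let $B^w_t$ and $S^w_t$ be the ball and the sphere of radius $t$ about the origin in the $m$-dimensional model $M^m_w$, and let $v(t)=\Vol(B^w_t)$. Then
\[
v'(t)=\Vol(S^w_t)=\Vol(\mathbb S^{m-1})\,w(t)^{m-1},
\]
and $q_w=v/v'$ satisfies $q_w'=1-(m-1)q_w\eta_w$. The model is \emph{balanced from below} if $m\,q_w\eta_w\ge1$.

\subsection{Hessian and volume comparison}

\begin{theorem}[{\cite[Theorem A]{GW}}]\label{GW}
If the sectional curvatures of the planes of $N$ containing $\nabla^Nr$ are at most $-w''(r)/w(r)$, then $\Hess^Nr\ge\eta_w(r)(g-dr\otimes dr)$ on $N\setminus\{o\}$.
\end{theorem}

When $N=M^n_w$ this theorem is not needed, in view of \eqref{model}.

\begin{theorem}[{Bishop, see \cite[Chapter III]{Cha}}]\label{Bishop}
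A closed connected Riemannian manifold of dimension $k\ge2$ with sectional curvatures at least $\kappa>0$ has volume at most $\kappa^{-k/2}\Vol(\mathbb S^k)$.
\end{theorem}

\section{Main Results}\label{s3}

The three theorems share one hypothesis: for some constant $\delta>0$,
\begin{equation}\label{T}
w(r)\Vert B^P\Vert\le w'(r)-\delta\quad\text{outside a compact subset of }P.
\end{equation}

\begin{theorem}\label{top}
Suppose that $N$ satisfies the curvature bound of Theorem \ref{GW} and that $\varphi:P^m\to N^n$ satisfies \eqref{T}. Then $\varphi$ is proper and $P$ is diffeomorphic to the interior of a compact manifold with boundary. Moreover, $\E(P)$ is finite, and every sufficiently large $t$ is a regular value of $r$ for which $\partial D_t$ has exactly $\E(P)$ components.
\end{theorem}

For a proper immersion, put
\[
\mu(t)=w(t)\max_{r(x)=t}\Vert B^P_x\Vert .
\]

\begin{theorem}\label{area}
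Let $\varphi:P^m\to M^n_w$ satisfy \eqref{T}, with $m>2$. For every sufficiently large $t$ such that $3\mu(t)^2<1$,
\begin{equation}\label{areaineq}
\frac{\Vol(\partial D_t)}{\Vol(S^w_t)}\le\frac{\E(P)}{\bigl(1-3\mu(t)^2\bigr)^{(m-1)/2}} .
\end{equation}
\end{theorem}

\begin{theorem}\label{min}
Let $\varphi:P^m\to M^n_w$, $m>2$, be a minimal immersion satisfying \eqref{T}, with $\varphi^{-1}(o)\ne\emptyset$ and $\mu(t)\to0$ as $t\to\infty$. Suppose that the model is balanced from below. Then:
\begin{enumerate}
\item The quotient $\Vol(D_t)/\Vol(B^w_t)$ is non-decreasing, and
\[
1\le\frac{\Vol(D_t)}{\Vol(B^w_t)}\le\E(P)\quad\text{for all }t>0 .
\]
\item If $\E(P)=1$, then $\varphi$ is an isometry onto a totally geodesic copy of $M^m_w$ through $o$. In particular, $P$ is a minimal cone.
\end{enumerate}
\end{theorem}

\section{Corollaries}\label{s4}

The first two corollaries are the main theorems of \cite{GP}, with their original hypotheses.

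\begin{corollary}[{\cite[Theorems 3.1 and 3.3]{GP}}]\label{GP1}
Let $N$ satisfy the curvature bound of Theorem \ref{GW}, with $w'\ge d>0$. Let $\rho$ be the distance in $P$ to a point of $\varphi^{-1}(o)$, and let $0<c<1$. Assume one of the following:
\begin{enumerate}
\item $\eta_w'\le0$, and $\Vert B^P\Vert\le c\,\eta_w(\rho)$ for large $\rho$;
\item $\varphi$ is proper, and $\Vert B^P\Vert\le c\,\eta_w(r)$ for large $r$.
\end{enumerate}
Then $\varphi$ is proper and $P$ is diffeomorphic to the interior of a compact manifold with boundary.
\end{corollary}

\begin{corollary}[{\cite[Theorems 3.4 and 3.5]{GP}}]\label{GP2}
Let $\varphi:P^m\to M^n_w$ be proper, with $m>2$ and $\varphi^{-1}(o)\neq\emptyset$. Suppose that, for large $r$,
\[
w'(r)\ge d>0\quad\text{and}\quad\Vert B^P\Vert\le\frac{\epsilon(r)}{w'(r)^2}\,\eta_w(r),
\]
where $\epsilon$ is positive and tends to $0$ at infinity. Then $\E(P)$ is finite and, for large $t$,
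\[
\frac{\Vol(\partial D_t)}{\Vol(S^w_t)}\le\frac{\E(P)}{(1-4\epsilon(t))^{(m-1)/2}} .
\]
If in addition $\varphi$ is minimal and the model is balanced from below, both conclusions of Theorem \ref{min} hold.
\end{corollary}

The spaces $\R^n$ and $\Han$ are the models with $w_0(r)=r$ and $w_b(r)=\sinh(\sqrt{-b}\,r)/\sqrt{-b}$. Corollary \ref{GP1}, applied to them and to $\Han\times\R^l$ (with $w=w_0$), gives \cite[Corollaries 4.3 and 4.4]{GP}. The next statement contains \cite[Corollaries 4.1 and 4.2]{GP} and, since $r\le\rho$, the bounds on $\Vol(\partial D_t)$ in \cite[Theorems 1.1 and 1.2]{BGP}.

\begin{corollary}\label{forms}
Let $\varphi:P^m\to M^n_{w_b}$, with $b\le0$ and $m>2$, and suppose that $a=\limsup_{x\to\infty}w_b(r(x))\Vert B^P_x\Vert<1/\sqrt3$. Then
\[
\limsup_{t\to\infty}\frac{\Vol(\partial D_t)}{\Vol(S^{w_b}_t)}\le\frac{\E(P)}{(1-3a^2)^{(m-1)/2}}<\infty .
\]
\end{corollary}

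\begin{remark}\label{sharp}
An error of order $a^2$ is unavoidable here. Let $u\neq0$ be a spherical harmonic of degree two on the equator $\mathbb S^{m-1}\subset\mathbb S^m$, and let $\Gamma_s\subset\mathbb S^m$ be the normal graph of $su$, with $s>0$ small. Its second fundamental form is $O(s)$, and the second variation formula gives
\[
\Vol(\Gamma_s)=\Vol(\mathbb S^{m-1})+\frac{m+1}2\,s^2\int u^2+o(s^2).
\]
Take a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and let $P=\{(r,\theta):\theta\in\Gamma_{s\chi(r)}\}\subset M^{m+1}_{w_b}$. This hypersurface has one end, which is a cone over $\Gamma_s$. On the cone $w_b\Vert B^P\Vert=\Vert B^{\Gamma_s}\Vert$, so $a=O(s)$, while the area quotient is the constant $\Vol(\Gamma_s)/\Vol(\mathbb S^{m-1})>1$. Thus, without minimality, the decay $o(1/w_b)$ bounds the area growth by $\E(P)$ and the decay $O(1/w_b)$ does not.
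\end{remark}

\section{Proof of Theorem \ref{top}}\label{s5}

\subsection{$P$ is properly immersed}
The function $f=\int_0^rw(s)\,ds$ is non-negative and of class $C^2$ on $N$. Theorem \ref{GW} gives $\Hess^Nf\ge w'(r)g$, so by \eqref{chain} and \eqref{T},
\[
\Hess^Pf\ge\bigl(w'(r)-w(r)\Vert B^P\Vert\bigr)g\ge\delta g
\]
outside some closed intrinsic ball of radius $R$. Let $C$ be the maximum of $\Vert\nabla^Pf\Vert$ on this ball. Along any minimizing unit speed geodesic $\gamma$ issuing from its center,
\[
(f\circ\gamma)'(s)\ge\delta(s-R)-C,\qquad f(\gamma(s))\ge\tfrac\delta2(s-R)^2-C(s-R)\qquad(s\ge R).
\]
Hence $f$ and $\Vert\nabla^Pf\Vert$ both tend to infinity at infinity in $P$. The first fact shows that $r$ is a proper function on $P$, so $\varphi$ is proper.

\subsection{$P$ has finite topology}
The second fact shows that $r$ has no critical points in $P\setminus D_t$ when $t$ is large. The flow of $\nabla^Pr/\Vert\nabla^Pr\Vert^2$ then identifies $P\setminus D_t$ with $\partial D_t\times[t,\infty)$. So $P$ is diffeomorphic to the interior of $\overline{D_t}$, and its ends correspond to the components of the closed manifold $\partial D_t$. \qed

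\section{Proof of Theorem \ref{area}}\label{s6}

\begin{proposition}\label{key}
Let $\varphi:P^m\to M^n_w$ with $m>2$, let $t>0$ be a regular value of $r$, and let $x\in\partial D_t$. If $\beta=\Vert B^P_x\Vert<\eta_w(t)$, then all sectional curvatures of $\partial D_t$ at $x$ are at least $w(t)^{-2}-3\beta^2$.
\end{proposition}

\begin{proof}
Write $\eta=\eta_w(t)$, and let $\nu$ be a unit normal to $\partial D_t$ in $P$ at $x$. The second fundamental form of $\partial D_t$ in $M^n_w$ is an orthogonal sum $A=h\,\nu+B^P$, where $h$ is a real symmetric form. Let $Z$ be a unit vector tangent to $\partial D_t$. Since $\partial D_t$ is mapped into the sphere $\{r=t\}$, \eqref{model} gives $\langle A(Z,Z),\partial_r\rangle=-\eta$. By the Pythagorean theorem,
\begin{equation}\label{pyth}
h(Z,Z)^2=\Vert A(Z,Z)\Vert^2-\Vert B^P(Z,Z)\Vert^2\ge\eta^2-\beta^2>0 .
\end{equation}
Given a plane $\sigma\subset T_x\partial D_t$, choose an orthonormal basis $X,Y$ of $\sigma$ with $h(X,Y)=0$. By \eqref{pyth}, $h(Z,Z)$ has constant sign on the unit circle of $\sigma$, and so $h(X,X)h(Y,Y)\ge\eta^2-\beta^2$. The Gauss equation and \eqref{model} now give
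\begin{align*}
K_{\partial D_t}(\sigma)&=K(\sigma)+h(X,X)h(Y,Y)\\
&\qquad+\langle B^P(X,X),B^P(Y,Y)\rangle-\Vert B^P(X,Y)\Vert^2\\
&\ge\bigl(w(t)^{-2}-\eta^2\bigr)+(\eta^2-\beta^2)-2\beta^2=w(t)^{-2}-3\beta^2 .\qedhere
\end{align*}
\end{proof}

For large $t$, Theorem \ref{top} shows that $\partial D_t$ consists of $\E(P)$ closed connected manifolds of dimension $m-1\ge2$, and \eqref{T} gives $\Vert B^P\Vert<\eta_w(t)$ on them. By Proposition \ref{key}, their sectional curvatures are at least $(1-3\mu(t)^2)/w(t)^2>0$. By Theorem \ref{Bishop}, each has volume at most $(1-3\mu(t)^2)^{-(m-1)/2}\Vol(S^w_t)$. Adding these bounds gives \eqref{areaineq}. \qed

\section{Proof of Theorem \ref{min}}\label{s7}

By Theorem \ref{top} the immersion is proper, so $V(t)=\Vol(D_t)$ is finite and $\varphi^{-1}(o)$ is a finite set. By minimality, \eqref{chain} and \eqref{model}, we have $\Delta^Pr=\eta_w\,(m-\Vert\nabla^Pr\Vert^2)$ away from this set. The balance condition then gives
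\[
\operatorname{div}^P\bigl(q_w(r)\nabla^Pr\bigr)=\Vert\nabla^Pr\Vert^2+m\,q_w\eta_w\bigl(1-\Vert\nabla^Pr\Vert^2\bigr)\ge1 .
\]
Integrate over $D_t$, for a regular value $t$ of $r$. The points of $\varphi^{-1}(o)$ contribute no boundary term, because $q_w(r)\to0$ as $r\to0$. Using the coarea formula for the last equality, we get
\begin{equation}\label{mono}
\frac{v'(t)}{v(t)}\,V(t)\le\int_{\partial D_t}\Vert\nabla^Pr\Vert\le\Vol(\partial D_t)\le\int_{\partial D_t}\frac1{\Vert\nabla^Pr\Vert}=V'(t).
\end{equation}

We prove (1). Almost every $t$ is regular and $\log V$ is non-decreasing, so for $0<s<t$,
\[
\log\frac{V(t)}{V(s)}\ge\int_s^t\frac{V'}{V}\ge\int_s^t\frac{v'}v=\log\frac{v(t)}{v(s)} .
\]
Thus $V/v$ is non-decreasing. Its limit at $0$ is at least the cardinality of $\varphi^{-1}(o)$, since $D_t$ contains the intrinsic ball of radius $t$ about each point of that set. Its limit at infinity is at most $\E(P)$, by Theorem \ref{area} and the inequality $V(t)/v(t)\le\Vol(\partial D_t)/\Vol(S^w_t)$ contained in \eqref{mono}.

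To prove (2), let $\E(P)=1$. Then $V=v$, and $\varphi^{-1}(o)$ is a single point $x_o$. Equality holds throughout \eqref{mono}, so $\Vert\nabla^Pr\Vert=1$ on every regular level. By Sard's theorem, the union of these levels is dense in the non-empty open set $\{\nabla^Pr\ne0\}$. Hence the continuous function $\Vert\nabla^Pr\Vert$ takes only the values $0$ and $1$ on the connected set $P\setminus\{x_o\}$, and is identically $1$.

This means that $\partial_r$ is tangent to $P$. Following $-\partial_r$, we join any point of $P$ to $x_o$ by a geodesic of $P$ whose image is a radial segment. Therefore $\varphi(P)$ lies in $\Pi=\exp_o(\varphi_*T_{x_o}P)$. This is a copy of $M^m_w$, and it is totally geodesic because it is the fixed set of an orthogonal reflection. Finally, $\varphi:P\to\Pi$ is a local isometry from a complete connected manifold to a simply connected one, hence an isometry. \qed

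\section{Proof of Theorems \ref{hyp} and \ref{euc} and the Corollaries}\label{s8}

\subsection{Proof of Theorems \ref{hyp} and \ref{euc}}
Take $w=w_b$. Then $w'\ge1$ and $w(r)\Vert B^P\Vert\to0$ at infinity, so \eqref{T} holds and $\mu(t)\to0$. Since $w'$ is non-decreasing,
\[
w(t)^m=m\int_0^tw^{m-1}w'\le m\,w'(t)\int_0^tw^{m-1},
\]
which is the balance condition. Apply Theorem \ref{min}. \qed

\subsection{Proof of Corollary \ref{GP1}}
In both cases $w(r)\Vert B^P\Vert\le c\,w'(r)$ outside a compact set. In case (1) this uses that $r\le\rho$ and that $\eta_w$ is non-increasing. So \eqref{T} holds with $\delta=(1-c)d$, and Theorem \ref{top} applies. \qed

\subsection{Proof of Corollary \ref{GP2}}
For large $t$ we have $\mu(t)\le\epsilon(t)/w'(t)\le\epsilon(t)/d$, which tends to $0$. As $\varphi$ is proper, \eqref{T} holds with $\delta=d/2$. Moreover, $3\mu(t)^2\le3\epsilon(t)^2/d^2\le4\epsilon(t)<1$ for large $t$. Apply Theorems \ref{top}, \ref{area} and \ref{min}. \qed

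\subsection{Proof of Corollary \ref{forms}}
Condition \eqref{T} holds because $a<1\le w_b'$. Since $\limsup_{t\to\infty}\mu(t)\le a$, it suffices to let $t\to\infty$ in \eqref{areaineq}. \qed

\end{document}
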